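\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\begin{document}

\title{Motion and finite-time collisions of two-dimensional non-Abelian vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the motion of non-Abelian vortices from the two-dimensional spin-2 Gross--Pitaevskii equation in the limit of small cores. Two one-third vortices in a uniform condensate keep their separation and move at a speed fixed by the product of their topological invariants. A non-commuting vortex-antivortex pair has exactly \emph{one quarter} of the speed of a commuting pair, and two non-commuting vortices of equal circulation remain at rest. We then prove that three non-Abelian vortices can collide in finite time, without a trap or stirring, through the collapse of a right triangle. The only product of this collision that lowers the logarithmic energy contains a rung vortex.
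\end{abstract}
\maketitle

\section{Introduction}

Vortices in a spinor Bose--Einstein condensate carry both mass and spin circulation \cite{KU}. In the cyclic phase of a spin-2 condensate \cite{Ciobanu} the order parameter has tetrahedral symmetry, and the weakest vortices have one third of the usual mass circulation \cite{Semenoff}. Their topological invariants belong to a non-Abelian group, so the result of merging two vortices depends on more than their individual types. Defects with such discrete symmetries have been imprinted in rubidium condensates \cite{Xiao}, and their gauged counterparts are being studied in field theory \cite{Abe}.

Our knowledge of how these vortices collide comes from simulations. Kobayashi \emph{et al.} \cite{Kobayashi} and Borgh and Ruostekoski \cite{Borgh} found that non-commuting vortex lines stay connected by a rung. In two dimensions, Mawson, Petersen and Simula \cite{Mawson} saw a non-commuting pair in a harmonic trap merge into a rung vortex, an event they named rungihilation. Later simulations braided and fused pinned vortices \cite{Anyons}. The closest analytical results are static. Turner and Demler \cite{TD} obtained the logarithmic energies of cyclic vortices and their clusters. Monteil, Rodiac and Van Schaftingen \cite{MRS1,MRS2} constructed the finite part of the energy for a general order parameter manifold. For scalar condensates the point-vortex equations have been derived rigorously \cite{CJ,LX,BJS}. Those derivations superpose the flows of individual vortices, which is not possible for non-commuting spin currents. To our knowledge no law of motion has been derived for non-commuting vortices in a condensate.

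Here we obtain balance laws for any number of one-third vortices directly from the spin-2 Gross--Pitaevskii equation. We follow the energy and stress tensor strategy of Refs.~\cite{CJ,LX}. In place of superposition we use a virial identity whose error is linear in the excess energy. The balance laws determine the motion of every pair and show that pairs in a uniform condensate never meet. They also show that a suitable triple collapses to a point, and they give the collision time. Three commuting one-third vortices have no such collapse.

\section{Vortices of the cyclic phase}

We set $\hbar$, the atomic mass $M$ and the bulk density to one, and measure lengths in units of the vortex spacing. The five-component spinor $\Psi$ has the energy $E=\int\cH$, where
\begin{align}
\cH&=\tfrac12|\nabla\Psi|^2+V(\Psi)/\ep^2,\\
V&=\frac{c_0}{2}(n-1)^2+\frac{c_1}{2}|\mathbf F|^2+\frac{c_2}{2}|A|^2 .
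\end{align}
Here $n=\Psi^\dagger\Psi$, $F_\nu=\Psi^\dagger f_\nu\Psi$ with spin-2 matrices $f_\nu$, and $A$ is the singlet pair amplitude. The couplings $c_0,c_1,c_2$ are fixed and positive, and $\ep$ is the core size. The equation of motion is
\begin{equation}
i\partial_t\Psi=-\tfrac12\nabla^2\Psi+G/\ep^2,\qquad G=\partial V/\partial\Psi^* .
\label{gp}
\end{equation}
We write $\langle\xi,\zeta\rangle=\mathrm{Re}\,\xi^\dagger\zeta$. The mass current is $j=\langle i\Psi,\nabla\Psi\rangle$ and the vorticity is $\omega=\mathrm{curl}\,j$. The symbol $\perp$ denotes rotation by $+\pi/2$, and points of the plane are also treated as complex numbers.

The potential vanishes on the cyclic manifold $\cM$, the orbit of $(1,0,0,\sqrt2,0)^{\mathsf T}/\sqrt3$ under gauge and spin rotations \cite{Ciobanu}. On $\cM$ the spinor $\Psi$, the three spinors $f_\nu\Psi/\sqrt2$ and the time reverse of $\Psi$ form an orthonormal basis. This has two consequences. First, $n$, $\mathbf F$ and $A$ have independent gradients, so $V$ is comparable to $\mathrm{dist}(\Psi,\cM)^2$ near $\cM$, and exceeds a positive multiple of it everywhere. Second, a gauge rotation $d\vartheta$ combined with a spin rotation $d\boldsymbol\Theta$ has squared length $d\vartheta^2+2|d\boldsymbol\Theta|^2$.

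A vortex has an invariant $(q,g)$. Its mass circulation is $2\pi q$, and $g$ is a unit quaternion in the binary tetrahedral group \cite{Semenoff}. Put $\mathrm{Re}\,g=\cos\pi s$ with $0\le s\le1$. For integer $q$ one has $s\in\{0,\frac12,1\}$, and otherwise $s\in\{\frac13,\frac23\}$. The pair $(q,s)$ specifies the conjugacy class. The shortest loops in a class have the form $e^{iq\theta}e^{-is\theta\,\hat{\mathbf e}\cdot\mathbf f}\Psi_0$. Hence an $\cM$-valued field on a circle of radius $\rho$ obeys \cite{TD}
\begin{equation}
\oint\tfrac12|\partial_\tau\Psi|^2\ge\frac{\pi\lambda}{\rho},\qquad \lambda=q^2+2s^2,
\label{circle}
\end{equation}
where $\partial_\tau$ is the tangential derivative. Table~\ref{classes} lists the classes we need, labelled as in Ref.~\cite{Mawson}. For each of them, all shortest loops are related by gauge and spin rotations.

\begin{table}[b]
\caption{Vortex classes. The rung is III$_0$.}
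\label{classes}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 & I$_0$ & IV$_0$ & VI$_{-1}$ & III$_0$ & VI$_0$ & V$_0$ & VII$_0$\\ \hline
$q$ & 0 & 1/3 & $-1/3$ & 0 & 2/3 & 1/3 & 2/3\\
$s$ & 0 & 1/3 & 1/3 & 1/2 & 1/3 & 2/3 & 2/3\\
$\lambda$ & 0 & 1/3 & 1/3 & 1/2 & 2/3 & 1 & 4/3
\end{tabular}
\end{ruledtabular}
\end{table}

Every nontrivial class has $\lambda\ge1/3$, with equality only for IV$_0$ and VI$_{-1}$. We call these vortices \emph{elementary}. They have $q=\pm1/3$ and $g=(1\pm v)/2$, where $v$ is one of four tetrahedral vectors with $v\cdot v=3$ and $v\cdot v'=-1$. Two of them commute only if they share the same $v$. For a pair,
\begin{equation}
\mathrm{Re}(gg')=(1\mp v\cdot v')/4,
\label{fusion}
\end{equation}
with the upper sign for equal circulations. Equal circulations therefore combine to VII$_0$ if the vortices commute and to VI$_0$ if they do not. Opposite circulations combine to I$_0$ and III$_0$, respectively.

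\section{Vortex equations of motion}

We consider $N$ elementary vortices in a disc $B_R$. On its edge $\Psi$ is held equal to a shortest loop of their total class, which is taken from Table~\ref{classes} and has coefficient $\lambda_\infty$. Initial data in $H^2$ give global, energy-conserving solutions of Eq.~\eqref{gp} by the argument of Ref.~\cite{BG}. All limits are taken along sequences with
\begin{equation}
\Lambda\equiv\ln(1/\ep)\to\infty,\quad R\to\infty,\quad (\ln R)/\Lambda\to0 .
\end{equation}

Let $a=(a_1,\dots,a_N)$ be distinct points with charges $q_i=\pm1/3$. An $\cM$-valued field $u$, locally in $H^1$ away from these points, is \emph{admissible} if it has the corresponding elementary class around each $a_i$ and the total class on large circles. Following Refs.~\cite{BBH,MRS1}, its renormalized energy is
\begin{multline}
\cW(u)=\lim_{r\to0,\ \rho\to\infty}\Big[\int_{B_\rho\setminus\bigcup B_r(a_i)}\tfrac12|\nabla u|^2\\
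-\frac{N\pi}{3}\ln\frac1r-\pi\lambda_\infty\ln\rho\Big].
\end{multline}
By Eq.~\eqref{circle} the limit is monotone and bounded below. Let $W(a)$ be the infimum of $\cW$ over admissible fields. Moving the vortices by a smooth deformation, rigid near each of them, changes the energy of a near-minimizer by at most a constant times the displacement. Thus $W$ is locally Lipschitz. A change of variables gives
\begin{equation}
W(za+z')=W(a)+\pi\kappa\ln|z|,\qquad \kappa=\frac N3-\lambda_\infty,
\label{scale}
\end{equation}
for complex $z\ne0$ and $z'$.

To remove the core energies, consider the least energy in $B_\rho$ with a shortest elementary loop as boundary value, minus $(\pi/3)\ln(\rho/\ep)$. This depends only on $\rho/\ep$. It is nonincreasing, since the loop can be continued outwards, and it is bounded below by the estimate in the Appendix. Call its limit $\gamma$ and define
\begin{equation}
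E_*=\lim\big[E-N(\pi\Lambda/3+\gamma)-\pi\lambda_\infty\ln R\big].
\end{equation}
The \emph{excess energy} is $D=E_*-W(a)$. We show in Sec.~\ref{ident} that $D\ge0$, and that every configuration can be prepared with $D=0$.

\begin{theorem}\label{main}
Suppose that initially $\omega\to2\pi\sum q_i\delta_{a_i(0)}$ and that $E_*$ is finite. Along a subsequence, $\omega(t)\to2\pi\sum q_i\delta_{a_i(t)}$. The trajectories $a_i(t)$ are locally Lipschitz, and they continue as long as the vortices stay bounded and apart. With $D(t)=E_*-W(a(t))$ they satisfy the following.

(a) The impulses $\sum q_ia_i$ and $\sum q_i|a_i|^2$ are constant.

(b) For almost every $t$, every displacement $\xi=(\xi_1,\dots,\xi_N)$ and all small $\sigma$ of either sign,
\begin{multline}
W(a+\sigma\xi)-W(a)\\ \le D+2\pi\sigma\sum q_i\,\xi_i\cdot\dot a_i^\perp+O(\sigma^2).
\label{force}
\end{multline}

(c) There are positive constants $C_*$ and $D_*$, depending only on the couplings, such that for almost every $t$ with $D\le D_*$,
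\begin{equation}
\Big|2\pi\sum q_i\,a_i\cdot\dot a_i^\perp-\pi\kappa\Big|\le C_*D .
\label{virial}
\end{equation}
\end{theorem}

Where $D=0$ and $W$ is differentiable, Eq.~\eqref{force} is the Hamiltonian law $2\pi q_i\dot a_i=-(\nabla_iW)^\perp$. For $D>0$ it leaves an error of order $\sqrt D$, which is too large to exclude a spontaneous transfer of energy to waves. The linear error in Eq.~\eqref{virial} will exclude such a transfer during the collision.

\section{Locating the vortices}\label{ident}

Let $\Pi$ be the nearest-point projection onto $\cM$. Near $\cM$, let $\vartheta(\Psi)$ be the gauge angle of $\Pi\Psi$, defined modulo $2\pi/3$, and write
\begin{equation}
d\vartheta=\langle i\,b(\Psi),d\Psi\rangle .
\end{equation}
The function $b$ is smooth, and $b(\Psi)=\Psi$ on $\cM$ because $\mathbf F=0$ there.

Let $\psi$ be $e^{3i\vartheta(\Psi)}$ times a smooth cutoff in $\Psi$ that equals one near $\cM$. Then $|j-\frac13\mathrm{Im}\,\psi^*\nabla\psi|\le C\sqrt V|\nabla\Psi|$, whose integral is $O(\ep\Lambda)$. Also $\int[|\nabla\psi|^2+(1-|\psi|^2)^2/\ep^2]=O(\Lambda)$. Under this bound, Jerrard and Soner \cite{JS} proved that a subsequence of $\mathrm{curl}\,\mathrm{Im}\,\psi^*\nabla\psi$ converges, as a distribution, to $2\pi$ times a locally finite sum of point masses with integer weights. Any sequence with finite $E_*$ therefore has a subsequence with
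\begin{equation}
\omega\to\frac{2\pi}{3}\sum k_i\delta_{a_i},\qquad k_i\in\mathbb Z\setminus\{0\}.
\label{atoms}
\end{equation}

On a circle of radius $\rho$ put $h=\oint\cH$ and $h_\tau=\oint\frac12|\partial_\tau\Psi|^2$. Fix $r_0$ smaller than half of every vortex separation, and $\rho_0$ so large that $B_{\rho_0}$ contains all the discs $B_{r_0}(a_i)$.

\begin{lemma}
Suppose that Eq.~\eqref{atoms} contains at least $N$ points. Then it contains exactly $N$, and $k_i=\pm1$. Away from them a subsequence of $\Psi$ converges weakly in $H^1_{\rm loc}$ to an admissible $u$. For every compact set $K$ avoiding the vortices,
\begin{equation}
\cW(u)+\limsup\int_K\Big[\tfrac12|\nabla(\Psi-u)|^2+\frac{V}{\ep^2}\Big]\le E_* .
\label{defect}
\end{equation}
In particular $D\ge0$, and the upper limit is at most $D$. Moreover,
\begin{equation}
\limsup\int\big(|h_\tau-\pi\lambda/\rho|+h-h_\tau\big)\,d\rho\le C .
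\label{annuli}
\end{equation}
This holds over $r<\rho<r_0$ around each vortex with $\lambda=1/3$, and over $\rho_0<\rho<R$ around the origin with $\lambda=\lambda_\infty$. The constant is independent of $r$ and locally uniform in $a$.
\end{lemma}

\emph{Proof.} Call a circle good if $h\le\Lambda^4$. Around any centre the remaining radii have measure $O(\Lambda^{-3})$. On a good circle, integrating the tangential derivative of $\mathrm{dist}(\Psi,\cM)^2$ shows that this quantity is $O(\ep h)$. The loop $\Pi\Psi$ then defines a class, and Eq.~\eqref{circle} gives
\begin{equation}
h_\tau\ge(1-C\ep^{1/2}\Lambda^2)\,\pi\lambda/\rho .
\label{good}
\end{equation}

We can attach a collar to a good circle by interpolating linearly to $\Pi\Psi$ over a width $\ep$, and then continuing radially over a width $\rho/(1+\rho h)$. The collar costs $O(1)$ energy. If the class is nontrivial, Eq.~\eqref{ball} of the Appendix gives
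\begin{equation}
E(B_\rho)\ge\frac\pi3\ln\frac{\rho}{\ep(1+\rho h)}-C .
\label{disc}
\end{equation}
In the same way, with collars of width $\Lambda^{-4}$, an annulus between good circles of different classes holds energy at least $(\pi/3-o(1))\Lambda$.

Testing $\omega$ with a radial cutoff around $a_i$ averages the circulation over circles. The bad circles contribute $O(\Lambda^{-1})$ by the Cauchy--Schwarz inequality applied to $\mathrm{Im}\,\psi^*\nabla\psi$. For each small $r$ there is thus a good circle of nontrivial class with $r/2<\rho<r$. By Eq.~\eqref{disc}, each $B_r(a_i)$ holds at least $(\pi/3-o(1))\Lambda$. Since $E=(N\pi/3+o(1))\Lambda$, there are exactly $N$ points, and the energy outside these discs is $o(\Lambda)$.

It follows that all good circles around $a_i$ with $r<\rho<r_0$ share one nontrivial class, with $q=k_i/3$. Likewise all good circles with $\rho_0<\rho<R$ have the total class. Bad circles satisfy $h\ge\pi\lambda/\rho$ trivially. Hence each of these annuli, with radii $\rho_1<\rho_2$, has energy at least
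\begin{equation}
\pi\lambda\ln(\rho_2/\rho_1)-o(1).
\label{ring}
\end{equation}

Next put $J(\rho)=(\ep/r)\exp[3E(B_\rho(a_i))/\pi]$, which is increasing. For good $\rho$ between $r/2$ and $r$, Eq.~\eqref{disc} reads $J+(\pi/3)\rho J'\ge c>0$. Integration against $d\rho/\rho$ bounds $J(r)$ from below, so
\begin{equation}
E(B_r(a_i))\ge\frac\pi3\ln\frac r\ep-C,
\end{equation}
with $C$ independent of $r$. Subtracting these bounds and the exterior bound \eqref{ring} from $E$ leaves at most $(N\pi/3)\ln(1/r)+\pi\lambda_\infty\ln\rho+C$ in $B_\rho\setminus\bigcup B_r(a_i)$. This gives the weak limit $u$. It inherits the classes, because on almost every circle a subsequence converges uniformly. Comparison with Eq.~\eqref{ring} as $r\to0$ forces $\lambda=1/3$ at each vortex. The same subtraction, together with Eq.~\eqref{good}, gives Eq.~\eqref{annuli}.

Finally, Eq.~\eqref{annuli} provides a good circle with $r^2<\rho<r$ on which $\rho h\le\pi/3+C/|\ln r|$. Its projected loop nearly minimizes the energy in its class. Minimizing sequences of loops are compact in $H^1$, so this loop is close to a shortest one when $r$ is small. Projected linear interpolation joins the two between radii $\rho$ and $2\rho$ at a cost $(\pi/3)\ln2+o_r(1)$, where $o_r(1)\to0$ as $r\to0$. The definition of $\gamma$ and Eq.~\eqref{ring} now give
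\begin{equation}
E(B_r(a_i))\ge\frac\pi3\ln\frac r\ep+\gamma-o_r(1)-o(1).
\end{equation}
Add the exterior bound and the energy in between, expanding $|\nabla\Psi|^2$ about the weak limit. Letting $r\to0$ and the outer radius tend to infinity proves Eq.~\eqref{defect}. $\square$

The same interpolation produces initial data with $D=0$. Take a near-minimizer of $\cW$, insert optimal cores inside small circles, and join it to a shortest loop outside a large circle. A global rotation matches the boundary values. Smoothing and a diagonal sequence complete the construction.

\section{Balance laws}

We now prove Theorem~\ref{main}. The Lemma can be applied along any sequence of times, so the bounds taken from it hold uniformly on the time intervals considered.

With $T_{kl}=\langle\partial_k\Psi,\partial_l\Psi\rangle$, Eq.~\eqref{gp} gives
\begin{equation}
\partial_tj_k-\partial_k\langle i\Psi,\partial_t\Psi\rangle=\partial_k\cH-\partial_lT_{kl}.
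\end{equation}
For a smooth, compactly supported vector field $X$ this becomes
\begin{gather}
\frac{d}{dt}\int X\cdot j+\int(\mathrm{div}X)\langle i\Psi,\partial_t\Psi\rangle=-S[X],\label{mom}\\
S[X]=\int\big(\cH\,\mathrm{div}X-T_{kl}\,\partial_lX_k\big).
\end{gather}
In particular,
\begin{equation}
\frac{d}{dt}\int\varphi\,\omega=S[X]\qquad\text{for }X=(\nabla\varphi)^\perp .
\label{vort}
\end{equation}

\subsection{Trajectories, impulses and forces}

Surround the initial vortices by disjoint closed discs, each supporting a bump function $0\le\chi_i\le1$ with $\chi_i(a_i(0))=1$. Consider times before any $\int\chi_i\omega$ has changed by half. Every limit \eqref{atoms} then has a point in each disc. By the Lemma it consists of one elementary vortex of the original sign per disc, and the energy on compact sets outside the discs is bounded.

If $\varphi$ is affine near each disc, Eq.~\eqref{vort} shows that $\int\varphi\,\omega$ is uniformly Lipschitz in time. These moments determine the positions, so the Arzel\`a--Ascoli theorem gives Lipschitz trajectories. A bump cannot lose half its value until a vortex has moved a definite distance. The time interval is therefore bounded below, locally uniformly in $a$, and the construction can be repeated.

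For part (a), first let $\varphi$ be a linear function cut off between radii $\rho$ and $2\rho$. There $\nabla X=O(1/\rho)$, and the energy is bounded by Eq.~\eqref{annuli}. Letting $\rho\to\infty$ in Eq.~\eqref{vort} shows that $\sum q_ia_i$ is conserved.

Next take $X=\chi(|x|)x^\perp$, where $\chi$ falls from one to zero between $\rho_0$ and $\rho_0e^L$ with $|\rho\chi'|\le2/L$. Near the vortices $\varphi=|x|^2/2+\mathrm{const}$, and
\begin{equation}
S[X]=-\int\rho\chi'\,\langle\partial_\rho\Psi,\partial_\tau\Psi\rangle .
\end{equation}
By Eq.~\eqref{annuli} the radial energy in this annulus is $O(1)$ and the tangential energy is $O(L)$. Thus $S=O(L^{-1/2})$, and $L\to\infty$ gives the second conservation law.

For part (b), fix a time $t_0$ at which $a$ is differentiable. Choose $X=(\nabla\varphi)^\perp$ equal to $\xi_i$ near $a_i(t_0)$. For $t$ near $t_0$, transport $\Psi(t)$ by the map $x\mapsto x+\sigma X(x)$. The cores move rigidly to $a_i(t)+\sigma\xi_i$, and the energy changes by $\sigma S[X]+O(\sigma^2)$. The Lemma applied to the transported field gives
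\begin{equation}
W(a+\sigma\xi)\le E_*+\sigma S[X]+O(\sigma^2)+o(1).
\end{equation}
By Eq.~\eqref{vort},
\begin{equation}
\int_{t_0}^{t}S[X]\,dt'\to2\pi\sum q_i\,\xi_i\cdot[a_i(t)-a_i(t_0)]^\perp .
\label{avg}
\end{equation}
Averaging in time and letting $t\to t_0$ proves Eq.~\eqref{force}.

\subsection{Virial identity}

For part (c) we use a dilation that is switched off at the cores and at infinity. Near $a_i=a_i(t_0)$ set $X=a_i+\chi(\rho)(x-a_i)$, where $\rho=|x-a_i|$ and $\chi$ rises from zero to one between $r_0e^{-L}$ and $r_0$. Elsewhere set $X=\chi(|x|)x$ with the outer cutoff used above. We take $L\ge2$ and $|\rho\chi'|\le2/L$ throughout, so $|\mathrm{div}X|\le3$. The integrand of $S[X]$ is
\begin{equation}
\frac{V}{\ep^2}\,\mathrm{div}X+\frac{\rho\chi'}{2}\big(|\partial_\tau\Psi|^2-|\partial_\rho\Psi|^2\big).
\end{equation}
The first term contributes $O(D)$ by Eq.~\eqref{defect}. By Eq.~\eqref{annuli}, the second contributes $\pi/3$ at each vortex and $-\pi\lambda_\infty$ at infinity, up to $O(1/L)$. Hence
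\begin{equation}
S[X]=\pi\kappa+O(D)+O(1/L)+o(1).
\label{SX}
\end{equation}
Here and below the constant in $O(D)$ depends only on the couplings. At nearby times the displacement of the centres adds an error that vanishes as $t\to t_0$.

Write $X=X_1+Y$, where $X_1=(\nabla\varphi)^\perp$ equals $a_i(t_0)$ near each vortex. The field $X_1$ obeys Eq.~\eqref{avg} with $\xi_i=a_i(t_0)$. The field $Y$ vanishes near the vortices, and $\zeta=\mathrm{div}Y=\mathrm{div}X$. It remains to show that the time average of $S[Y]$ is $O(D)$.

Let $\sharp$ denote convolution with a smooth, nonnegative, even kernel of unit mass supported in $B_\ep$. By the Poincar\'e inequality, $\mathrm{dist}(\Psi^\sharp(x),\cM)^2\le CE(B_\ep(x))$. Away from the vortices Eq.~\eqref{defect} bounds this by $CD+o(1)$. For small enough $D_*$, the phase $\vartheta(\Psi^\sharp)$ is therefore locally defined on the support of $Y$, and its derivatives are single valued. Integration by parts gives
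\begin{equation}
\frac{d}{dt}\int Y\cdot\nabla\vartheta(\Psi^\sharp)=-\int\langle iU^\sharp,\partial_t\Psi\rangle,\quad U=\zeta\,b(\Psi^\sharp).
\end{equation}
Subtract this from Eq.~\eqref{mom} for $Y$, and use Eq.~\eqref{gp}. With $Z=U^\sharp-\zeta\Psi$ we obtain the exact identity
\begin{multline}
S[Y]+\frac{d}{dt}\int Y\cdot\big[j-\nabla\vartheta(\Psi^\sharp)\big]\\
=-\int\Big[\tfrac12\langle\nabla Z,\nabla\Psi\rangle+\frac{\langle Z,G\rangle}{\ep^2}\Big].
\label{key}
\end{multline}
At each time $j$ and $\nabla\vartheta(\Psi^\sharp)$ have the same weak limit $\nabla\vartheta(u)$. The time derivative thus disappears from the limit of the time integral.

We estimate the right side at a fixed time, with $\|\cdot\|$ the $L^2$ norm on a neighbourhood of the support of $Y$. Since $b(u)=u$, and hence $b'(u)\nabla u=\nabla u$, we have
\begin{multline}
\nabla(U-\zeta u)=\zeta\,b'(\Psi^\sharp)\nabla(\Psi^\sharp-u)\\
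+\zeta\,[b'(\Psi^\sharp)-b'(u)]\nabla u+[b(\Psi^\sharp)-u]\nabla\zeta .
\end{multline}
The last two terms tend to zero in $L^2$, and Eq.~\eqref{defect} controls the first. So $U$ and $\zeta\Psi$ both tend weakly to $\zeta u$ in $H^1$, and their gradients lie within $O(\sqrt D)+o(1)$ of $\nabla(\zeta u)$. Consequently $\nabla Z$ tends weakly to zero and has norm $O(\sqrt D)+o(1)$. It follows that
\begin{multline}
\int\langle\nabla Z,\nabla\Psi\rangle=\int\langle\nabla Z,\nabla(\Psi-u)\rangle+o(1)\\=O(D)+o(1).
\end{multline}

For the potential term, decompose
\begin{equation}
Z=(U^\sharp-U)+\zeta[b(\Psi^\sharp)-\Psi^\sharp]+\zeta(\Psi^\sharp-\Psi).
\end{equation}
Any $H^1$ function $y$ obeys $\|y^\sharp-y\|\le C\ep\|\nabla y\|$. For fixed $y$ the left side is $o(\ep)$, because the kernel is even. Splitting $U$ and $\Psi$ into their weak limits and remainders, we bound the first and third terms by $\ep[O(\sqrt D)+o(1)]$. The second has the same bound, since
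\begin{equation}
|b(\Psi^\sharp)-\Psi^\sharp|\le C\big(\sqrt{V(\Psi)}+|\Psi^\sharp-\Psi|\big).
\end{equation}
Where $|\Psi|\le2$ we have $|G|\le C\sqrt V$, and elsewhere $|Z||G|\le CV$. The Cauchy--Schwarz inequality and Eq.~\eqref{defect} then give $\ep^{-2}\int|Z||G|=O(D)+o(1)$.

The time average of $S[Y]$ is therefore $O(D)$. Combine this with Eqs.~\eqref{avg} and \eqref{SX}, and let $\ep\to0$, $t\to t_0$ and $L\to\infty$ in that order. This proves Eq.~\eqref{virial} and completes the proof of Theorem~\ref{main}. $\square$

\section{Collision dynamics}

\subsection{Vortex pairs}

\begin{theorem}
Two elementary vortices keep their initial separation $d$ for all time, and their excess energy $D$ is constant. If $D\le D_*$, then
\begin{equation}
\dot a_1=-\frac{\kappa+O(D)}{2q_1}\,\frac{(a_1-a_2)^\perp}{d^2},
\label{pair}
\end{equation}
and likewise with $1\leftrightarrow2$, where $\kappa$ is given in Table~\ref{pairs}.
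\end{theorem}

\emph{Proof.} For opposite charges, Theorem~\ref{main}(a) fixes $a_1-a_2$ and $(a_1-a_2)\cdot(a_1+a_2)$. For equal charges it fixes $a_1+a_2$ and $|a_1-a_2|$. In both cases $d$ is constant and $(a_1-a_2)\cdot\dot a_1=0$. By Eq.~\eqref{scale}, $W=\pi\kappa\ln d+\mathrm{const}$, so $D$ is constant. The speeds are then uniformly bounded and the motion continues for all time. Equation~\eqref{virial} becomes $2q_1(a_1-a_2)\cdot\dot a_1^\perp=\kappa+O(D)$, which fixes the remaining component of the velocity. The values of $\kappa$ follow from Eq.~\eqref{fusion} and Table~\ref{classes}. $\square$

\begin{table}[t]
\caption{Motion of elementary pairs with $D=0$. Speeds are in units of $\hbar/Md$.}
\label{pairs}
\begin{ruledtabular}
\begin{tabular}{lcccl}
Circulations & Commute & Total & $\kappa$ & Speed\\ \hline
opposite & yes & I$_0$ & 2/3 & 1 (translation)\\
opposite & no & III$_0$ & 1/6 & 1/4 (translation)\\
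equal & yes & VII$_0$ & $-2/3$ & 1 (rotation)\\
equal & no & VI$_0$ & 0 & 0
\end{tabular}
\end{ruledtabular}
\end{table}

The commuting pairs reproduce the scalar result, as they must, since they can be realized as unit vortices in one spin component. The mass flow alone would carry each vortex at the speed $\hbar/3Md$. For commuting vortices the spin current triples this speed. For non-commuting vortices it reduces the speed to $\hbar/4Md$ or cancels it.

The second row of Table~\ref{pairs} is the pair that rungihilates in Ref.~\cite{Mawson}. That encounter must rely on an ingredient absent from the present limit, such as the trap.

\subsection{Three-vortex collapse}

Consider charges $q_1=q_2=1/3$ and $q_3=-1/3$ with total class V$_0$. This class is realized by $g_1=g_2=(1+v)/2$ and $g_3=(1-v')/2$ with $v'\ne v$, for which $\mathrm{Re}(g_1g_2g_3)=-1/2$. Here $\lambda_\infty=1$ and $\kappa=0$, so $W$ depends only on the shape of the vortex triangle. We use the right triangles
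\begin{equation}
a_1=\ell e^{i\alpha}\cos\beta,\quad a_2=i\ell e^{i\alpha}\sin\beta,\quad a_3=a_1+a_2,
\label{tri}
\end{equation}
with $0<\beta<\pi/2$, and denote their energy by $w(\beta)$. The antivortex sits at the right angle, and $\ell$ is the hypotenuse.

\begin{theorem}
Prepare the triangle \eqref{tri} with $D=0$ and hypotenuse $\ell_0$. Then $\beta$ is constant and $D$ remains zero. If $w'(\beta)$ exists, as it does for almost every $\beta$, then
\begin{equation}
\ell(t)^2=\ell_0^2-\frac3\pi\,w'(\beta)\,t .
\label{shrink}
\end{equation}
For every sufficiently small $\beta$ the three vortices collide at the origin at the finite time
\begin{equation}
t_c=\ell_0^2\sin2\beta\,\big[1+O(1/|\ln\beta|)\big].
\label{time}
\end{equation}
\end{theorem}

\emph{Proof.} Both impulses vanish initially. Their conservation gives $a_3=a_1+a_2$ and $a_1\cdot a_2=0$, so the configuration keeps the form \eqref{tri}. Direct substitution gives
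\begin{equation}
\sum q_i\,a_i\cdot\dot a_i^\perp=\tfrac13\ell^2\dot\beta .
\end{equation}
Now $D=w(\beta_0)-w(\beta)$, where $\beta_0$ is the initial angle, and $w$ is locally Lipschitz. Equation~\eqref{virial} with $\kappa=0$ therefore implies $\ell^2|\dot\beta|\le C|\beta-\beta_0|$. By Gr\"onwall's inequality, $\beta=\beta_0$ and $D=0$ as long as $\ell>0$.

Next use Eq.~\eqref{force} with $\xi=\partial a/\partial\beta$. The configuration $a+\sigma\xi$ has the form \eqref{tri} with angle $\beta+\arctan\sigma$. Also $\dot a_i=(\dot\ell/\ell+i\dot\alpha)a_i$, so that $\sum q_i\xi_i\cdot\dot a_i^\perp=-\ell\dot\ell/3$. We find
\begin{equation}
w(\beta+\arctan\sigma)-w(\beta)\le-\frac{\pi\sigma}{3}\frac{d\ell^2}{dt}+O(\sigma^2)
\label{super}
\end{equation}
for both signs of $\sigma$. This proves Eq.~\eqref{shrink}.

It remains to estimate the slope of $w$ for thin triangles. After a similarity transformation, place vortex 3 at $0$, vortex 2 at $-1$ and vortex 1 at $-iy$, where $y=\tan\beta$. The \emph{neck} $2y<|x|<1/2$ encloses vortices 1 and 3, so its class is I$_0$ or III$_0$. The first would make the total class IV$_0$. Hence every admissible field has the rung class on the neck.

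Apply Eq.~\eqref{circle} to the neck, to discs of radius $y/3$ around vortices 1 and 3, to a disc of radius $1/4$ around vortex 2, and to $|x|>2$. This gives
\begin{equation}
w\ge\Big(\frac{2\pi}{3}-\frac\pi2\Big)\ln y-C=\frac\pi6\ln y-C .
\end{equation}
For a matching upper bound, use shortest loops in these regions and fixed smooth fields in the two remaining regions, rescaling the inner one with $y$. A near-minimizer thus exceeds the circle bounds by only $O(1)$. With $L=\ln(1/4y)$, its neck has tangential energy $\pi L/2+O(1)$ and radial energy $O(1)$.

Now dilate the interior of the neck by $e^{-\sigma}$, and stretch the neck uniformly in $\ln|x|$ from length $L$ to $L+\sigma$. This replaces $y$ by $ye^{-\sigma}$. The tangential energy of the neck is multiplied by $1+\sigma/L$ and its radial energy is divided by the same factor. The renormalized energy of the interior changes by $-2\pi\sigma/3$. Therefore, regarding $w$ as a function of $\ln y$,
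\begin{equation}
w(\ln y-\sigma)-w(\ln y)\le-\frac{\pi\sigma}{6}+\frac{C|\sigma|}{L}.
\end{equation}
Exchanging the two triangles gives the opposite inequality with the sign of the error reversed. Since $d\ln y=2\,d\beta/\sin2\beta$, insertion into Eq.~\eqref{super} yields
\begin{equation}
\frac{d\ell^2}{dt}=-\frac{1+O(1/|\ln\beta|)}{\sin2\beta},
\end{equation}
whether or not $w'(\beta)$ exists. Integration gives Eq.~\eqref{time}. $\square$

In physical units, a thin triangle with legs $d_1$ and $d_2$ collapses after a time close to $2Md_1d_2/\hbar$. Reflection combined with time reversal shows that $w(\pi/2-\beta)=w(\beta)$. Any right triangle with $w'(\beta)\ne0$ therefore either collapses or has a mirror image that does.

The collision requires non-commuting invariants. Three commuting elementary vortices follow the Kirchhoff equations with strengths $\Gamma_i=\pm1$. Their collapse would require $\Gamma_1\Gamma_2+\Gamma_2\Gamma_3+\Gamma_3\Gamma_1=0$ \cite{Aref}, which is impossible for these strengths.

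\subsection{Rung formation}

In a thin triangle, vortices 1 and 3 form a non-commuting pair that heads towards vortex 2. From a distance the pair appears as a rung. The rung and vortex 2 repel, since their coefficients add to $5/6$ while their total class has $\lambda=1$. The pair supplies the energy for its approach by contracting, and its separation vanishes at $t_c$.

The colliding vortices cannot annihilate, because their total class is nontrivial. We can also list the products with a lower logarithmic energy, that is, with $\sum\lambda<1$. The only nontrivial classes with $\lambda<1$ are the elementary vortices, the rung, and the two vortices with $q=\pm2/3$ and $\lambda=2/3$. None of these is V$_0$, and two elementary vortices cannot have total charge $1/3$. The one remaining possibility is
\begin{equation}
\mathrm{IV}_0+\mathrm{IV}_0+\mathrm{VI}_{-1}\to\mathrm{IV}_0+\mathrm{III}_0 ,
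\end{equation}
which is a rungihilation catalysed by a third vortex. It releases the energy $\pi\Lambda/6$ at leading order. Our theorems end at $t_c$, so they do not decide whether this channel is taken or the three vortices separate again.

\section{Conclusions}

We have derived the motion of non-Abelian vortex pairs, and a finite-time collision of three vortices, from the spin-2 Gross--Pitaevskii equation. The results hold for all couplings in the cyclic phase, in the limit of small cores in a large uniform condensate. For a general configuration, Theorem~\ref{main} gives the Hamiltonian law only while the excess energy vanishes. We have shown that it continues to vanish for pairs and for the right triangles, and the general case remains open. The core-scale stage of a collision, including the magnetization reversal reported in Ref.~\cite{Mawson}, lies outside this limit.

The pair velocities offer a way to read the total invariant of two vortices without fusing them. Commuting and non-commuting vortex-antivortex pairs of the same separation differ in speed by a factor of four, which could be measured by tracking their magnetized cores. The three-vortex collapse shows that non-Abelian vortices can reach core-scale separations through their own flow. This may matter for the production of rungs in two-dimensional non-Abelian turbulence.

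\appendix
\section*{Appendix: Energy of a topological obstruction}

The following estimate is due to Sandier \cite{Sandier} and Jerrard \cite{Jerrard} for scalar fields, and is extended to general manifolds in Ref.~\cite{MRS2}. We recall the argument in the form used above. Suppose that $\Psi$ is $\cM$-valued within a distance $\delta$ of the boundary of a disc or annulus, and that its boundary values have no continuous $\cM$-valued extension. Then
\begin{equation}
E\ge\frac\pi3\ln\frac\delta\ep-C,
\label{ball}
\end{equation}
where $C$ depends only on the couplings.

By approximation we may take $\Psi$ smooth. Put $p=\mathrm{dist}(\Psi,\cM)$. For a small constant $p_0$ and $p<p_0$, one has \cite{MRS2}
\begin{equation}
|\nabla\Psi|^2\ge|\nabla p|^2+(1-p/p_0)|\nabla\Pi\Psi|^2 .
\end{equation}
Let $P(z)$ be the length of the level set $p=z$. The set $p\ge z$ can be covered by disjoint discs of total radius at most $P(z)$. Expand these at a common relative rate, merging them on contact without increasing the total radius, until that radius reaches $\delta/2$. At every stage one of the circles has a nontrivial class. Equation~\eqref{circle} then gives
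\begin{equation}
\int_{p<z}\tfrac12|\nabla\Pi\Psi|^2\ge\frac\pi3\ln\frac{\delta}{2P(z)},
\end{equation}
which is trivial if $P(z)\ge\delta/2$. Also $\frac12|\nabla p|^2+V/\ep^2\ge c\,p|\nabla p|/\ep$. Integrating over the level sets,
\begin{equation}
E\ge\frac1{p_0}\int_0^{p_0}\Big[\frac\pi3\ln\frac{\delta}{2P(z)}+\frac{c\,p_0\,zP(z)}{\ep}\Big]dz .
\end{equation}
The minimum of the bracket over $P$ is $(\pi/3)\ln(z\delta/\ep)-C$. Its average over $z$ gives Eq.~\eqref{ball}.

\end{document}
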